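\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\hfill$\Diamond$\end{preremark}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Coherent state transforms and asymptotic unitarity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kirwin, Mour\~ao and Nunes showed that the coherent state transform attached to a convex invariant Hamiltonian on the cotangent bundle of a compact Lie group is asymptotically unitary, both for large imaginary time and in the semiclassical limit. We give a short proof of this theorem. The squared norm of the transform on each isotypic component is written exactly as a deformation of a normalized Gaussian integral, in which no roots, dimensions or volumes appear. Both limits then follow from one Taylor expansion, which is uniform on bounded sets of momenta. For quadratic Hamiltonians the deformation is trivial, and one recovers the unitarity of Hall's transform.
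\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

Geometric quantization assigns a Hilbert space to a symplectic manifold only after a polarization has been chosen, and one would like different choices to be related by natural unitary maps. For the cotangent bundle of a compact connected Lie group $K$, the model result is due to Hall \cite{Hall94,Hall02}. His coherent state transform (CST) maps $L^2(K)$, the quantization in the vertical polarization, unitarily onto the half-form quantization in the standard K\"ahler polarization.

Kirwin, Mour\~ao and Nunes \cite{KMN13} replaced the kinetic energy underlying Hall's construction by any uniformly convex invariant Hamiltonian $h$. Its flow in complex time $\tau=\tau_1+i\tau_2$, $\tau_2>0$, produces a K\"ahler polarization and a Hilbert space $\HH_{\tau,h}$. In \cite{KMN14}, guided by Mackey's uniqueness theorem \cite{Mackey}, they studied an analogue $C_{\tau,h}:L^2(K)\to\HH_{\tau,h}$ of the CST, which they call the Kostant--Souriau--Heisenberg (KSH) map. On the matrix elements of the representation with highest weight $\lambda$, this map is an isometry multiplied by $e^{-\tau_2h_\lambda/\hbar}a_\lambda(\hbar,\tau_2)$. Here $a_\lambda$ is the norm of the character in $\HH_{\tau,h}$, $h_\lambda=h(-\hbar(\lambda+\rho))$, and $\rho$ is the Weyl vector. Their main result \cite[Theorems 4.1 and 4.6]{KMN14} is that
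\begin{equation}\label{kmn}
a_\lambda(\hbar,\tau_2)^2=e^{2\tau_2h_\lambda/\hbar}\left(1+b_1(\lambda,\hbar)\,\tau_2^{-1}+O(\tau_2^{-2})\right),\qquad \tau_2\to+\infty,
\end{equation}
and that the same leading term governs the limit $\hbar\to0$. For quadratic $h$ the leading term is exact.

The proof in \cite{KMN14} passes to a Cartan subalgebra by Weyl's integration formula, expands the character as an alternating sum, and applies Laplace's method to each summand. A factorization of the Hessian determinant along the root spaces, Weyl's dimension formula and the formula for the volume of $K$ are then needed to see that the leading coefficient is $1$. The semiclassical limit is defined by means of an auxiliary parameter. Reduction to a Cartan subalgebra is also the method of Lempert and Sz\H{o}ke \cite{LS} for quadratic $h$. More recently, limits of quantum states and of their inner products along such rays of polarizations have been studied for groups in \cite{BHKMN} and for symmetric spaces in \cite{BFHMN}.

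In this paper, we never leave the Lie algebra when integrating, and the leading coefficient is $1$ because it is the mass of a Gaussian probability measure. The closest earlier argument is that of Huebschmann \cite{Hueb}, who computed the norms for $h(Y)=\frac12|Y|^2$ with Kirillov's character formula. The use of that formula is his idea. What we add is that, for every $h$, it turns the exponent into the Bregman divergence of $h$ and leaves exactly the amplitude that normalizes the Gaussian. The argument has three parts.

\smallskip
\noindent\textbf{1. The character as an average of exponentials.} (See Lemma \ref{kirillov}.) So that no work is left inside a citation, we derive Kirillov's formula from Weyl's character formula by a short scaling argument. No constant has to be computed.

\smallskip
\noindent\textbf{2. An exact formula for the norms.} (See Proposition \ref{exact}.) By invariance, the average can be replaced by a single exponential. With $H$ the Hessian of $h$, $n=\dim K$, $p=-\hbar(\lambda+\rho)$ and $\eps^2=\hbar/2\tau_2$, this gives $e^{-2\tau_2h_\lambda/\hbar}a_\lambda^2=G(p,\eps)$, where
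\begin{equation}\label{G}
G(p,\eps)=\frac1{(2\pi)^{n/2}}\int_{\kk}\exp\left(-\int_0^1 s\,B\big(H(p+s\eps y)y,y\big)\,ds\right)\sqrt{\det H(p+\eps y)}\;dy
\end{equation}
and $B$ is the invariant inner product on the Lie algebra $\kk$.

\smallskip
\noindent\textbf{3. Expansion at $\eps=0$.} (See Theorem \ref{main}.) The function $G$ is even in $\eps$ and $G(p,0)=1$. Both $\tau_2\to+\infty$ and $\hbar\to0$ mean that $\eps\to0$ while $p$ stays bounded, so one expansion proves both assertions. It is uniform in $\lambda$ as long as $\hbar|\lambda+\rho|$ is bounded.

\smallskip
Besides Weyl's character formula, we use only Schur orthogonality, the Peter--Weyl theorem and the basic properties of highest weight vectors \cite{BtD}. From \cite{KMN13,KMN14} we take only the objects that appear in the statement.

\section{Invariant K\"ahler polarizations on $T^*K$ and the KSH map}
\label{setup}

In this section, we fix notation and recall the Hilbert spaces and the transform.

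Identify $\kk^*$ with $\kk$ by $B$, and $T^*K$ with $K\times\kk$. Let $dx$ (or $dk$) be the Haar measure of mass one, and let $dY$ be the Lebesgue measure determined by $B$. Choose a Cartan subalgebra $\hh\subset\kk$, with Weyl group $W$, positive roots $\Delta^+$ and $\rho=\frac12\sum_{\alpha\in\Delta^+}\alpha$. Roots and weights are real, so that $X\in\hh$ acts on a vector of weight $\nu$ by $iB(\nu,X)$. For a highest weight $\lambda\in\hat K$, let $R^\lambda$ be the irreducible unitary representation, $d_\lambda$ its dimension and $\chi_\lambda$ its character. We extend $R^\lambda$ and $\chi_\lambda$ holomorphically to $K_{\mathbb C}$. Let $\eta$ be the continuous $\Ad$-invariant function on $\kk$ with
\[
\eta(X)=\prod_{\alpha\in\Delta^+}\frac{\sinh\alpha(X)}{\alpha(X)},\qquad X\in\hh .
\]

Let $\Conv(K)$ be the set of smooth $\Ad$-invariant functions $h:\kk\to\mathbb R$ whose Hessian satisfies $H(Y)\geq c\,\mathrm{Id}$ for some $c>0$ and all $Y$. (Remark \ref{hyp} treats a weaker hypothesis.) The gradient $u=u(Y)$ of $h$ is equivariant, and $(x,Y)\mapsto xe^{\tau u}$ identifies $T^*K$ with $K_{\mathbb C}$. In the standard trivialization \cite{KMN13,KMN14}, the half-form quantization $\HH_{\tau,h}$ is the space of holomorphic functions $F$ on $K_{\mathbb C}$ for which
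\begin{equation}\label{norm}
\|F\|^2=\Big(\frac{\tau_2}{\pi\hbar}\Big)^{n/2}\int_{K\times\kk}|F(xe^{\tau u})|^2\,
e^{-\frac{2\tau_2}{\hbar}(B(u,Y)-h(Y))}\,\eta(\tau_2u)\sqrt{\det H(Y)}\;dx\,dY
\end{equation}
is finite. The exponential comes from the K\"ahler potential, and the two factors after it are the half-form correction. This norm is invariant under left and right translations by $K$.

Let $V^\lambda\subset L^2(K)$ be the span of the matrix elements of $R^\lambda$, and write $f_{\mathbb C}$ for the holomorphic extension of $f\in V^\lambda$. The \emph{KSH map} is given by
\[
C_{\tau,h}f=e^{i\tau h_\lambda/\hbar}f_{\mathbb C},\qquad f\in V^\lambda,\qquad h_\lambda=h(-\hbar(\lambda+\rho)).
\]
Put $a_\lambda(\hbar,\tau_2)=\|\chi_\lambda\|$. Proposition \ref{exact} and Lemma \ref{finite} will show that this number is finite and independent of $\tau_1$.

The $V^\lambda$ are pairwise inequivalent irreducible $K\times K$-modules, and $\chi_\lambda$ is a unit vector in $L^2(K)$. By Schur's lemma, holomorphic extension therefore maps the $V^\lambda$ to orthogonal subspaces and multiplies norms on $V^\lambda$ by $a_\lambda$. These subspaces span a dense subspace of $\HH_{\tau,h}$, because $K\times K$-finite vectors are dense and a holomorphic function is determined by its restriction to $K$. Hence
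\begin{equation}\label{polar}
C_{\tau,h}=e^{-\tau_2h_\lambda/\hbar}\,a_\lambda(\hbar,\tau_2)\;U^{\tau,h}\qquad\text{on }V^\lambda,
\end{equation}
where $U^{\tau,h}:L^2(K)\to\HH_{\tau,h}$ is unitary and $K\times K$-equivariant. It is the generalized $h$-CST of \cite{KMN14}. \emph{Asymptotic unitarity} of $C_{\tau,h}$ means that the scalar in (\ref{polar}) tends to $1$ for each $\lambda$.

\section{Kirillov's formula and the norms of quantum states}
\label{norms}

We now compute the scalar in (\ref{polar}) exactly.

\subsection{The character as an average of exponentials}

The following lemma is Kirillov's formula \cite{Kirillov}. Given Weyl's formula, it is equivalent to Harish-Chandra's integral formula \cite{HC}, several proofs of which are compared in \cite{McS}. The proof below uses the classical limit of highest weight vectors as in Simon \cite{Simon}; see also \cite{Clerc,Heckman} for limits of this kind. We claim no novelty for it.

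\begin{lemma}\label{kirillov}
For $\lambda\in\hat K$ and $Z\in\kk$,
\[
\varphi_\lambda(Z):=\frac{\chi_\lambda(e^{iZ})}{d_\lambda}\,\eta(Z/2)=\int_K e^{-B(\lambda+\rho,\,\Ad_kZ)}\,dk .
\]
\end{lemma}

\begin{proof}
Since $\prod_{\alpha\in\Delta^+}(e^{-\alpha(X)/2}-e^{\alpha(X)/2})=\eta(X/2)\prod_{\alpha\in\Delta^+}(-\alpha(X))$, Weyl's character formula reads
\begin{equation}\label{weyl}
d_\lambda\,\varphi_\lambda(X)\prod_{\alpha\in\Delta^+}(-\alpha(X))=\sum_{w\in W}(-1)^we^{-B(w(\lambda+\rho),X)},\qquad X\in\hh .
\end{equation}
As $2\rho$ is dominant and a sum of roots, $\mu=2(\lambda+\rho)$ is a highest weight of $K$. For an integer $m\geq0$ and $N=2m+1$ we have $\lambda+m\mu+\rho=N(\lambda+\rho)$. The right side of (\ref{weyl}) is thus unchanged when $(\lambda,X)$ is replaced by $(\lambda+m\mu,X/N)$. It follows that the continuous invariant functions $\varphi_\lambda(Z)$ and $\varphi_{\lambda+m\mu}(Z/N)$ are proportional. Both equal $1$ at $Z=0$, so they coincide.

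Let $v_\nu$ be a unit highest weight vector of $R^\nu$, and let $f_\nu(g)=\langle v_\nu,R^\nu(g)v_\nu\rangle$. Schur's lemma gives $\chi_\nu(g)/d_\nu=\int_Kf_\nu(kgk^{-1})\,dk$. Also $f_{\nu+\nu'}=f_\nu f_{\nu'}$, because $v_\nu\otimes v_{\nu'}$ generates a copy of $R^{\nu+\nu'}$. Therefore
\[
\varphi_\lambda(Z)=\varphi_{\lambda+m\mu}(Z/N)=\eta\Big(\frac Z{2N}\Big)\int_K f_\lambda\big(e^{i\Ad_kZ/N}\big)\,f_\mu\big(e^{i\Ad_kZ/N}\big)^m\,dk .
\]
Root vectors change weights, so only the $\hh$-component of $Z$ contributes to the linear term of $f_\mu(e^{iZ})$, and $f_\mu(e^{iZ})=1-B(\mu,Z)+O(|Z|^2)$. Now let $m\to\infty$. The factors $\eta$ and $f_\lambda$ tend to $1$, and the $m$-th power tends to $e^{-B(\mu,\Ad_kZ)/2}$, uniformly in $k$.
\end{proof}

\subsection{The norms as deformed Gaussian integrals}

For $p,Y\in\kk$, consider the Bregman divergence \cite{Bregman}
\[
D_p(Y)=h(p)-h(Y)-B(u(Y),p-Y).
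\]
Since $D_p(p)=0$ and $\frac{d}{ds}D_p(p+sy)=s\,B(H(p+sy)y,y)$, we have
\begin{equation}\label{taylor}
D_p(p+y)=\int_0^1s\,B\big(H(p+sy)y,y\big)\,ds\ \geq\ \frac c2|y|^2 .
\end{equation}
For $\eps>0$, the substitution $Y=p+\eps y$ thus turns (\ref{G}) into
\begin{equation}\label{G2}
G(p,\eps)=(2\pi\eps^2)^{-n/2}\int_\kk e^{-D_p(Y)/\eps^2}\sqrt{\det H(Y)}\;dY .
\end{equation}

\begin{proposition}\label{exact}
Let $p=-\hbar(\lambda+\rho)$ and $\eps=\sqrt{\hbar/2\tau_2}$. Then
\[
e^{-2\tau_2h_\lambda/\hbar}\,a_\lambda(\hbar,\tau_2)^2=G(p,\eps).
\]
\end{proposition}

\begin{proof}
By Schur orthogonality,
\[
\int_K|\chi_\lambda(xe^{\tau u})|^2dx=\frac1{d_\lambda}\operatorname{tr}\big(R^\lambda(e^{\tau u})^\dagger R^\lambda(e^{\tau u})\big)=\frac{\chi_\lambda(e^{2i\tau_2u})}{d_\lambda}.
\]
Multiplying by $\eta(\tau_2u)$ gives $\varphi_\lambda(2\tau_2u)$. So (\ref{norm}), Lemma \ref{kirillov} and the equivariance of $u$ yield
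\[
a_\lambda^2=(2\pi\eps^2)^{-n/2}\int_K\int_\kk e^{B(p,\,u(\Ad_kY))/\eps^2}\;e^{-(B(u(Y),Y)-h(Y))/\eps^2}\sqrt{\det H(Y)}\;dY\,dk,
\]
where the order of integration is immaterial because the integrand is positive. The measure $dY$ and all factors except the first are $\Ad$-invariant. The inner integral is therefore independent of $k$, and we may put $k=e$. Multiplying by $e^{-2\tau_2h_\lambda/\hbar}=e^{-h(p)/\eps^2}$ gives (\ref{G2}).
\end{proof}

\subsection{Quadratic Hamiltonians and covariant pairs}

If $H$ is constant, then (\ref{G}) is the integral of a Gaussian probability density, so $G\equiv1$. With (\ref{polar}), this gives the theorem of Hall and \cite[Theorem 3.17(1)]{KMN14}.

\begin{corollary}\label{quadratic}
If $h\in\Conv(K)$ is quadratic, then $C_{\tau,h}=U^{\tau,h}$ is unitary. Consequently, $f\mapsto C_{\tau,h}\circ f\circ C_{\tau,h}^{-1}$ is a $*$-representation of $C^0(K)$ on $\HH_{\tau,h}$. Together with translations, it forms a covariant pair unitarily equivalent to the standard pair on $L^2(K)$.
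\end{corollary}

\begin{remark}\label{converse}
The converse stated in \cite[Theorem 3.17(2)]{KMN14}, that a non-quadratic $h$ never gives a $*$-representation, does not hold in that generality. Let $K=S^1$, with weight lattice $\ell\mathbb Z$. Fix $\hbar$, and take $h(y)=\frac12y^2+\delta\cos(2\pi y/\hbar\ell)$ with $\delta\neq0$ small. Then $H$ has period $\hbar\ell$, so by (\ref{G}) the number $G(-\hbar\lambda,\eps)$ does not depend on $\lambda$. Hence $C_{\tau,h}$ is a constant multiple of $U^{\tau,h}$, and conjugation by it preserves adjoints.
\end{remark}

\section{Asymptotic unitarity}
\label{asymptotics}

It remains to expand $G$ at $\eps=0$. We do this once, uniformly in $p$, and then read off the two limits.

\subsection{The large imaginary time asymptotics}

\begin{theorem}\label{main}
Let $h\in\Conv(K)$. There is a locally bounded function $c_1:\kk\to\mathbb R$ such that, for every $r>0$,
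\[
a_\lambda(\hbar,\tau_2)^2=e^{2\tau_2h_\lambda/\hbar}\left(1+c_1\big(-\hbar(\lambda+\rho)\big)\,\frac{\hbar}{2\tau_2}+O\Big(\frac{\hbar^2}{\tau_2^2}\Big)\right)
\]
whenever $\hbar|\lambda+\rho|\leq r$ and $\hbar\leq2\tau_2$. The implied constant depends only on $h$ and $r$. In particular, (\ref{kmn}) holds with $b_1(\lambda,\hbar)=\frac\hbar2c_1(-\hbar(\lambda+\rho))$, and $C_{\tau,h}$ is asymptotically unitary as $\tau_2\to+\infty$.
\end{theorem}

No upper bound on $H$ has been assumed, so we first control the integral at infinity.

\begin{lemma}\label{finite}
For all $t,r>0$, the integral $\int_\kk e^{-tD_p(Y)}\sqrt{\det H(Y)}\,dY$ is bounded uniformly for $|p|\leq r$.
\end{lemma}

\begin{proof}
For every unit vector $v$,
\[
0\leq D_{p+v}(Y)=D_p(Y)+h(p+v)-h(p)-B(u(Y),v).
\]
Hence $D_p(Y)\geq|u(Y)|-M$, with $M$ depending only on $h$ and $r$. Moreover, $\sqrt{\det H}\leq c^{-n/2}\det H$, and $Y\mapsto u(Y)$ is injective with Jacobian $\det H$. The integral is therefore at most $c^{-n/2}e^{tM}\int_\kk e^{-t|u|}\,du$.
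\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{exact}, we must show that
\begin{equation}\label{expansion}
G(p,\eps)=1+c_1(p)\,\eps^2+O(\eps^4),\qquad |p|\leq r,\quad 0<\eps\leq1 .
\end{equation}
This is the usual Laplace argument. Choose an even smooth function $\theta:\kk\to[0,1]$ with compact support, equal to $1$ on the unit ball. Write $G=G_0+G_1$ by inserting $\theta(\eps y)$ and $1-\theta(\eps y)$, respectively, in (\ref{G}).

On the support of $\theta(\eps y)$, the points $p+s\eps y$ stay in a fixed compact set. The $j$-th $\eps$-derivative of the integrand of $G_0$ is therefore at most $C_j(1+|y|)^{3j}e^{-c|y|^2/2}$ in absolute value, for all $\eps\in\mathbb R$ and $|p|\leq r$. So $G_0$ is smooth in $\eps$, with uniformly bounded derivatives. The substitution $y\mapsto-y$ shows that $G_0$ is even in $\eps$, and
\[
G_0(p,0)=(2\pi)^{-n/2}\int_\kk e^{-B(H(p)y,y)/2}\sqrt{\det H(p)}\;dy=1 .
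\]
Taylor's formula now gives (\ref{expansion}) for $G_0$, with $c_1(p)=\frac12\partial_\eps^2G_0(p,0)$.

In the variable $Y$ of (\ref{G2}), the integrand of $G_1$ vanishes unless $|Y-p|\geq1$. There $D_p\geq c/2$ by (\ref{taylor}), so that
\[
0\leq G_1(p,\eps)\leq(2\pi\eps^2)^{-n/2}\,e^{-c(\eps^{-2}-1)/2}\int_\kk e^{-D_p(Y)}\sqrt{\det H(Y)}\;dY .
\]
By Lemma \ref{finite}, this is $O(\eps^4)$.
\end{proof}

\begin{remark}\label{hyp}
In \cite{KMN14}, $H$ is required to be positive definite with ``operator norm'' bounded below, and the condition is used there as the uniform convexity of Section \ref{setup}. Read literally, it allows the norms to be infinite. For example, on a $2$-torus take $h=\frac12y_1^2+g(y_2)$ with $g''(y)=(2+y^2)^{-1}\log^{-2}(2+y^2)$. Then $D_p$ is bounded in $y_2$, while $\sqrt{g''}$ is not integrable.

Infinite norms are the only obstruction. Suppose just that $H$ is positive definite everywhere and that one number $a_\lambda(\hbar,\tau_2)$ is finite. Then $\int e^{-tD_q}\sqrt{\det H}<\infty$ for some $t$ and $q$. Since $D_p-h(p)$ is affine in $p$ and $D_{2p-q}\geq0$, we have $D_q\leq2D_p+M'$ for $|p|\leq r$, with $M'$ constant. So Lemma \ref{finite} holds at $2t$. Elsewhere in the proof, $H\geq c\,\mathrm{Id}$ is needed only on a compact set, because $D_p$ increases along rays from $p$. Thus (\ref{expansion}) still holds for $\eps^{-2}\geq2t$.
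\end{remark}

The first correction is easily read off from (\ref{G}).

\begin{proposition}\label{circle}
For $K=S^1$,
\[
c_1(p)=\frac{5h'''(p)^2-3h''(p)h''''(p)}{24\,h''(p)^3}.
\]
\end{proposition}

\begin{proof}
Put $z=y\sqrt{h''(p)}$ and $k_j=h^{(j)}(p)/h''(p)^{j/2}$. To second order in $\eps$, the integrand in (\ref{G}) is the standard Gaussian density in $z$ times
\[
e^{-\eps k_3z^3/3-\eps^2k_4z^4/8}\,\big(1+\eps k_3z+\eps^2k_4z^2/2\big)^{1/2}.
\]
The coefficient of $\eps^2$ is $k_4\big(\frac{z^2}4-\frac{z^4}8\big)+k_3^2\big(\frac{z^6}{18}-\frac{z^4}6-\frac{z^2}8\big)$. Its Gaussian mean is $\frac5{24}k_3^2-\frac18k_4$.
\end{proof}

This is the expression given for $b_1$ in \cite[Proposition 4.4]{KMN14}, where the factor $\hbar/2$ relating $b_1$ to $c_1$ is omitted.

\subsection{The semiclassical limit}

Let $\Pi_{r,\hbar}$ be the orthogonal projection of $L^2(K)$ onto the sum of the $V^\lambda$ with $\hbar|\lambda+\rho|\leq r$. Any given $V^\lambda$ lies in its range once $\hbar$ is small.

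\begin{theorem}\label{semiclassical}
For every $r>0$ and $\hbar\leq 2\tau_2$, we have, in operator norm,
\[
\big\|(C_{\tau,h}-U^{\tau,h})\,\Pi_{r,\hbar}\big\|=O(\hbar/\tau_2).
\]
In particular, $C_{\tau,h}$ is asymptotically unitary as $\hbar\to0$.
\end{theorem}

\begin{proof}
By (\ref{polar}) and Proposition \ref{exact}, the left side is at most $\sup_{|p|\leq r}|\sqrt{G(p,\eps)}-1|$. This is $O(\eps^2)$ by (\ref{expansion}).
\end{proof}

\begin{remark}
In \cite[Section 4.2]{KMN14}, the semiclassical limit is defined by holding the critical point at $-b(\lambda+\rho)$, taking the leading term as $\hbar\to0$, and only afterwards setting $b=\hbar$. The result in that sense is the statement $G(-b(\lambda+\rho),\eps)\to1$, which is contained in (\ref{expansion}). Uniformity in $p$ makes the parameter $b$ unnecessary. The relative error is written as $O(\hbar^2)$ there, but $O(\hbar)$ is the best possible in general. Indeed, for $K=S^1$ and $h(y)=\frac12y^2+y^4$, Proposition \ref{circle} gives $c_1(0)=-3$.
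\end{remark}

\begin{thebibliography}{99}

\bibitem{BFHMN} T. Baier, A. C. Ferreira, J. Hilgert, J. M. Mour\~ao and J. P. Nunes, \emph{Fibering polarizations and Mabuchi rays on symmetric spaces of compact type}, arXiv:2404.19697.

\bibitem{BHKMN} T. Baier, J. Hilgert, O. Kaya, J. M. Mour\~ao and J. P. Nunes, \emph{Quantization in fibering polarizations, Mabuchi rays and geometric Peter--Weyl theorem}, arXiv:2301.10853.

\bibitem{Bregman} L. M. Bregman, \emph{The relaxation method of finding the common point of convex sets and its application to the solution of problems in convex programming}, USSR Comput. Math. Math. Phys. \textbf{7} (1967), 200--217.

\bibitem{BtD} T. Br\"ocker and T. tom Dieck, \emph{Representations of Compact Lie Groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{Clerc} J.-L. Clerc, \emph{Une formule asymptotique du type Mehler--Heine pour les zonaux d'un espace riemannien sym\'etrique}, Studia Math. \textbf{57} (1976), 27--32.

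\bibitem{Hall94} B. C. Hall, \emph{The Segal--Bargmann ``coherent state'' transform for compact Lie groups}, J. Funct. Anal. \textbf{122} (1994), 103--151.

\bibitem{Hall02} B. C. Hall, \emph{Geometric quantization and the generalized Segal--Bargmann transform for Lie groups of compact type}, Comm. Math. Phys. \textbf{226} (2002), 233--268.

\bibitem{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J. Math. \textbf{79} (1957), 87--120.

\bibitem{Heckman} G. J. Heckman, \emph{Projections of orbits and asymptotic behavior of multiplicities for compact connected Lie groups}, Invent. Math. \textbf{67} (1982), 333--356.

\bibitem{Hueb} J. Huebschmann, \emph{Kirillov's character formula, the holomorphic Peter--Weyl theorem, and the Blattner--Kostant--Sternberg pairing}, J. Geom. Phys. \textbf{58} (2008), 833--848; arXiv:math/0610613.

\bibitem{Kirillov} A. A. Kirillov, \emph{The characters of unitary representations of Lie groups}, Funct. Anal. Appl. \textbf{2} (1968), 133--146.

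\bibitem{KMN13} W. D. Kirwin, J. M. Mour\~ao and J. P. Nunes, \emph{Complex time evolution in geometric quantization and generalized coherent state transforms}, J. Funct. Anal. \textbf{265} (2013), 1460--1493; arXiv:1203.4767.

\bibitem{KMN14} W. D. Kirwin, J. M. Mour\~ao and J. P. Nunes, \emph{Coherent state transforms and the Mackey-Stone-Von Neumann theorem}, J. Math. Phys. \textbf{55} (2014), 102101; arXiv:1211.2145. Statement numbers refer to the arXiv text.

\bibitem{LS} L. Lempert and R. Sz\H{o}ke, \emph{Direct images, fields of Hilbert spaces, and geometric quantization}, Comm. Math. Phys. \textbf{327} (2014), 49--99; arXiv:1004.4863.

\bibitem{Mackey} G. W. Mackey, \emph{A theorem of Stone and von Neumann}, Duke Math. J. \textbf{16} (1949), 313--326.

\bibitem{McS} C. McSwiggen, \emph{A new proof of Harish-Chandra's integral formula}, arXiv:1712.03995.

\bibitem{Simon} B. Simon, \emph{The classical limit of quantum partition functions}, Comm. Math. Phys. \textbf{71} (1980), 247--276.

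\end{thebibliography}

\end{document}
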